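\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caW}{{\mathcal W}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\caX}{{\mathcal X}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\fH}{{\mathfrak H}}
\DeclareMathOperator{\curl}{curl}
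\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MA}{MA}

\title[Diffraction at arbitrary band crossings]
{Diffraction of Maxwell Wave Packets at Arbitrary Band Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch wave packets for Maxwell's equations in an $O(h^2)$ modulation of an
$h$-periodic medium are followed up to times of order $1/h$. The diffractive
approximation of Allaire, Palombaro and Rauch requires an eigenvalue of
constant multiplicity, smooth coefficients, and ray averages that converge
uniformly at an algebraic rate. We remove the three restrictions. The nonzero
Bloch eigenvalue is arbitrary, the microstructure is bounded and measurable,
and the ray averages need only exist pointwise for almost every group
velocity. At a crossing the packet can spread over a wave front, and its
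profile solves a nonlocal Schr\"odinger system. The main step is a mean
ergodic theorem for a bounded potential conjugated by a symmetric hyperbolic
group. For constant multiplicity our averaging hypothesis is also necessary.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns electromagnetic waves whose wavelength is comparable to
the period $h\ll1$ of a weakly modulated crystal. They are observed for times
$t\sim1/h$, the scale on which diffraction changes the envelope of a packet
\cite{djmr}.

Allaire, Palombaro and Rauch treated this regime for scalar wave equations in
\cite{apr2} and for Maxwell's equations in \cite{apr}. By
\cite[Theorem 1.9]{apr}, the packet travels at the group velocity and its
profile solves a Schr\"odinger equation whose potential is the average of the
modulation along rays. That theorem has three restrictions. The Bloch
eigenvalue has constant multiplicity, which excludes Weyl points and conical
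refraction. The coefficients are smooth, which excludes crystals made of two
materials. The ray averages converge uniformly, at a rate $t^{\beta-1}$, and
the error is then $O(h^{1-\beta})$. We prove a theorem free of these
restrictions.

Crossings have been studied in other models. Dirac equations for the envelope
are justified for two dimensional scalar problems in \cite{fw}, \cite{xz} and
\cite{afl}. They are first order models and do not include diffraction. For
Schr\"odinger operators without modulation, operator estimates at an arbitrary
point of the dispersion relation are in \cite{dor}. Bal, Cazeaux, Massatt and
Quinn \cite{bcmq1}, \cite{bcmq2} obtain effective Hamiltonians of every order
at degenerate points of selfadjoint tight-binding and related models, when the
leading effective symbol is elliptic or bounded. Those Hamiltonians retain the
small parameter and the unaveraged modulation. Theorem \ref{thm:reduction}
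below is a result of the same kind, in the tradition of \cite{lk}, for
Maxwell's equations with rough coefficients and with no condition on the
effective symbol.

Our principal result, Theorem \ref{thm:main}, eliminates $h$ from the profile
equation. Its closest antecedents are the average operators of Lannes
\cite{lannes} and the distinction between flat and curved characteristic
sheets of Joly, M\'etivier and Rauch \cite{jmr}. There the averaged terms are
built from decaying solutions of hyperbolic systems. Here the term to be
averaged is a bounded potential with no decay and no recurrence. It keeps
acting on the curved sheets, and it can scatter waves at small angles to the
front. We know of no earlier result that averages such a potential.

For $u=(E,B)$ the equations are
\begin{equation}\label{eq:maxwell}
P^hu:=\partial_t(A_0^hu)+i\mathbf A(D)u+M^hu=0,
\qquad
\mathbf A(\xi)(E,B):=(-\xi\wedge B,\ \xi\wedge E).
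\end{equation}

\noindent{\bf Notation.} {\sl We write $D=-i\partial_x$,
$\T^3=(\R/2\pi\mathbb Z)^3$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fourier
transforms are unitary, and an unmarked norm of a function is its $L^2$ norm.
Set
$\|u(t)\|_{m,h}=\sum_{|\alpha|\le m}\|(h\partial_{t,x})^\alpha u(t)\|$.
The norm of $H^m_h$ is the same sum with $x$ derivatives only.}

\begin{hypothesis}\label{hyp:coeff}
{\bf Coefficients.} One has
$$
A_0^h=A_0^0(x/h)+h^2A_0^1(t,x,x/h),\qquad M^h=hM(t,x,x/h),
$$
where $A_0^k={\rm diag}(\epsilon_k,\mu_k)$ is real symmetric. The function
$A_0^0$ is measurable on $\T^3$, bounded and uniformly positive. The functions
$A_0^1,M$ are measurable in $y\in\T^3$ and smooth in $(t,x)$, and each of
their derivatives $\partial_{t,x}^\alpha$, $|\alpha|\ge0$, is bounded.
\end{hypothesis}

The {\bf smooth case} is the one in which all derivatives in $(t,x,y)$ exist
and are bounded. Throughout, {\it $m=0$ in general, and $m\in\mathbb N$ is
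arbitrary in the smooth case}.

Let $\fH$ be $L^2(\T^3;\mathbb C^6)$ with the scalar product
$\int\langle A_0^0u,v\rangle\,dy$. Put
$\bA(\xi)=(A_0^0)^{-1}\mathbf A(\xi)$. Fix any $\theta\in\R^3$ and any Bloch
eigenvalue $\omega\ne0$ at $\theta$. This means that the selfadjoint operator
$$
\LL:=\omega+\bA(\theta+D_y)
$$
on $\fH$ has a nontrivial kernel $\KK$. By Proposition \ref{prop:fredholm},
$\KK$ has finite dimension and $\LL$ has a bounded partial inverse $\QQ$,
which vanishes on $\KK$.

\begin{definition}\label{def:symbols}
Let $\Pi$ be the orthogonal projection of $\fH$ on $\KK$, and let
$N=(A_0^0)^{-1}(i\omega A_0^1+M)$. Define linear maps on $\KK$ by
$$
H_1(\xi)=\Pi\bA(\xi)\Pi,\qquad
H_2(\xi)=-\Pi\bA(\xi)\QQ\bA(\xi)\Pi,\qquad
\gamma(t,x)=\Pi N(t,x,\cdot)\Pi .
$$
The wave packet with envelope $W(t,x,y)$ is
$$
\caB^hW(t,x):=e^{i(\omega t+\theta.x)/h}\,W(t,x,x/h).
$$
\end{definition}

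The maps $H_1,H_2$ are selfadjoint, and $\gamma$ is bounded with all its
derivatives. Although \cite{apr} uses a different projection, its $\gamma$ is
the same as ours. Given $f\in\caS(\R^3;\KK)$, denote by $u^h$ the solution of
$$
P^hu^h=0,\qquad u^h(0,x)=e^{i\theta.x/h}f(x,x/h).
$$
The first theorem has no hypothesis on multiplicities or averages.

\begin{theorem}\label{thm:reduction}
Let $a^h$ be the $\KK$ valued solution of
\begin{equation}\label{eq:envelope}
\MM^ha^h:=\Big(\partial_t+iH_1(D)+h\big(iH_2(D)+\gamma(t,x)\big)\Big)a^h=0,
\qquad a^h(0)=f .
\end{equation}
For all $T>0$ and $n\in\mathbb N$ there is a $C$ such that for small $h$
$$
\sup_{0\le t\le T/h}\big\|\langle hx\rangle^n(u^h-\caB^ha^h)\big\|_{m,h}
\le Ch .
$$
\end{theorem}

Let $\Omega\subset\R^3$ be the open cone of full measure on which $H_1(\xi)$
has the maximal number of distinct eigenvalues. On $\Omega$ these eigenvalues
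$\lambda_j$ and their projections $\pi_j$ are analytic. The {\bf group
velocities} are the vectors $\V_j(\xi)=\nabla\lambda_j(\xi)$. At a crossing
they can fill curves and surfaces. Put
$$
U(t)=e^{-itH_1(D)},\qquad
\widetilde H_2(\xi)=\sum_j\pi_j(\xi)H_2(\xi)\pi_j(\xi).
$$

\begin{hypothesis}\label{hyp:ray}
{\bf Pointwise ray averages.} For almost every $\xi$ and each $j$, the
velocity $V=\V_j(\xi)$ is such that
$$
\widetilde\gamma(x,V):=\lim_{T\to\infty}\frac1T\int_0^T\gamma(t,x+tV)\,dt
\qquad\text{exists for every }x\in\R^3 .
$$
\end{hypothesis}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:coeff} and \ref{hyp:ray}.

{\bf i.} The strong limit
\begin{equation}\label{eq:Gamma}
\widetilde\Gamma:=\lim_{T\to\infty}\frac1T\int_0^TU(-t)\,\gamma(t,\cdot)\,U(t)\,dt
\end{equation}
exists on $L^2(\R^3;\KK)$ and is bounded on every $H^s$. It is computed from
the ray averages by formula \eqref{eq:formula}.

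{\bf ii.} Let $w(\caT,x)$ be the solution of the Schr\"odinger system
\begin{equation}\label{eq:schrod}
\big(\partial_\caT+i\widetilde H_2(D)+\widetilde\Gamma\big)w=0,\qquad w(0)=f,
\end{equation}
and let $v^h:=\caB^h[U(t)w(ht)]$. Then for every $T>0$
$$
\lim_{h\to0}\ \sup_{0\le t\le T/h}\|u^h-v^h\|_{m,h}=0 .
$$
\end{theorem}

The eigenvalue has {\bf constant multiplicity} if it continues near $\theta$
to an analytic Bloch eigenvalue $\omega(\cdot)$ of multiplicity $\dim\KK$. The
only group velocity is then $\V=-\nabla\omega(\theta)$, and more can be said.

\begin{theorem}\label{thm:constant}
Assume Hypothesis \ref{hyp:coeff} and constant multiplicity.

{\bf i.} The profiles $a^h(\caT/h,x+\V\caT/h)$ converge in $C([0,1];L^2)$ for
every $f\in\caS$ if and only if Hypothesis \ref{hyp:ray} holds. In that case
\eqref{eq:schrod} reads
$$
\Big(\partial_\caT+\frac i2\,\partial_\theta^2\omega(\partial_x,\partial_x)
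+\widetilde\gamma(x,\V)\Big)w=0 .
$$

{\bf ii.} Suppose in addition that for some $0\le\beta<1$ the function
$$
g(t,x)=\int_0^t\big(\gamma(s,x+\V s)-\widetilde\gamma(x,\V)\big)\,ds
$$
satisfies
$|\partial_x^\alpha g|\le C_\alpha\langle x\rangle^{n_\alpha}\langle t\rangle^\beta$
for all $\alpha$. Then for all $T$ and $n$
$$
\sup_{0\le t\le T/h}\big\|\langle hx\rangle^n(u^h-v^h)\big\|_{m,h}
\le Ch^{1-\beta}.
$$
The exponent $1-\beta$ cannot be increased.
\end{theorem}

\begin{remark}
{\bf i.} The smooth case of Theorem \ref{thm:constant}.ii with $n_\alpha=0$
gives the estimate of \cite[Theorem 1.9]{apr}, with the weight $hx$ in place
of $x$. This change is necessary. Example \ref{ex:sharp} shows that the bound
with the weight $x$ fails when $\V\ne0$.

{\bf ii.} The same example shows that no rate is possible under Hypothesis
\ref{hyp:ray} alone. We do not claim that this hypothesis is necessary at a
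crossing.

{\bf iii.} Hypothesis \ref{hyp:ray} holds for every almost periodic $\gamma$,
with no condition on small divisors. It also holds almost surely for every
stationary random $\gamma$ obeying Hypothesis \ref{hyp:coeff}. To see this,
apply Birkhoff's theorem for each $V$ and each rational $x$, then Fubini's
theorem in $\xi$ and equicontinuity in $x$.
\end{remark}

\section{Stability}

The operator $i\mathbf A(D)$ with its maximal domain $\mathcal D$ is
antiselfadjoint on $L^2(\R^3)$. For small $h$, the operator
$i(A_0^h(t))^{-1}\mathbf A(D)$ is antiselfadjoint for the norm
$(\int\langle A_0^h(t)u,u\rangle dx)^{1/2}$, and these norms depend smoothly
on $t$. Kato's theorem for stable $C^1$ families of generators with a common
domain \cite[Chapter 5, Theorem 4.8]{pazy} therefore gives, for data in
$\mathcal D$, a unique solution of \eqref{eq:maxwell} in
$C^1(L^2)\cap C(\mathcal D)$. In the smooth case, $H^\infty$ data give
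solutions in $C^\infty(H^\infty)$. The next estimate is for functions in these
classes.

\begin{proposition}\label{prop:stability}
With $F=P^hu$, one has for small $h$
$$
\sup_{t\le T/h}\|\langle hx\rangle^nu\|_{m,h}
\le C\Big(\|\langle hx\rangle^nu(0)\|_{H^m_h}
+h^{-1}\sup_{t\le T/h}\|\langle hx\rangle^nF\|_{m,h}\Big).
$$
\end{proposition}

\begin{proof}
We follow the strategy of \cite[\S4]{apr}. Conjugating $P^h$ by
$\langle hx\rangle^n\langle\delta hx\rangle^{-n}$ adds to $M^h$ a term
$h\,b(hx)$, where $b$ and its derivatives are bounded uniformly in
$0<\delta<1$. Letting $\delta\to0$ reduces the proof to $n=0$. For $m=0$ the
estimate follows from the energy identity and Gronwall's inequality, because
$\partial_tA_0^h$ and $M^h$ are $O(h)$.

In the smooth case let $\dive$ and $\curl$ act on $E$ and $B$ separately. The
div--curl inequality \cite[Theorem 3.2]{apr} states that for $l\ge1$
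\begin{equation}\label{eq:divcurl}
\|v\|_{H^l_h}\le C\big(\|h\curl v\|_{H^{l-1}_h}
+\|h\dive(A_0^hv)\|_{H^{l-1}_h}+\|v\|_{H^{l-1}_h}\big).
\end{equation}
Set
$\mathcal E=\sum_{k\le m}\|(h\partial_t)^ku\|+\|h\dive(A_0^hu)\|_{H_h^{m-1}}$.
The divergence of the equation is
\begin{equation}\label{eq:div}
\partial_t\dive(A_0^hu)=\dive(F-M^hu).
\end{equation}

Apply \eqref{eq:divcurl} to $v=(h\partial_t)^ku$ with $k+l\le m$. By the
equation, the curl term is bounded by $Ch\|F\|_{m,h}$ and the $H^{l-1}_h$
norms of $(h\partial_t)^{k'}u$, $k'\le k+1$. The divergence term is at most
$\mathcal E$ if $k=0$. If $k\ge1$ it is at most
$Ch(\|F\|_{m,h}+\|u\|_{m,h})$, by \eqref{eq:div}. Induction on $l$ gives, for
small $h$,
$$
\|u\|_{m,h}\le C(\mathcal E+h\|F\|_{m,h}).
$$

Next, $\|[P^h,(h\partial_t)^k]u\|\le Ch\|u\|_{m,h}$ for $k\le m$. The $L^2$
estimate and \eqref{eq:div} yield
$$
\mathcal E(t)\le C\mathcal E(0)+C\int_0^t(h\mathcal E+\|F\|_{m,h})\,ds .
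$$
The equation gives
$\mathcal E(0)\le C(\|u(0)\|_{H^m_h}+h\|F(0)\|_{m,h})$, and Gronwall's
inequality concludes.
\end{proof}

\section{The Bloch eigenspace}

\begin{proposition}\label{prop:fredholm}
The operator $\LL$ has finite dimensional kernel and closed range. In the
smooth case $\KK\subset C^\infty$ and $\QQ$ is bounded on every $H^s(\T^3)$.
\end{proposition}

\begin{proof}
Let $p$ be the projection on $\ker\mathbf A(\theta+D_y)$ that is orthogonal
for the unweighted scalar product. Suppose that $u_k$ is bounded and that
$\LL u_k$ converges. Then $\mathbf A(\theta+D_y)u_k$ is bounded. Fourier
series show that $(I-p)u_k$ is bounded in $H^1$, so it converges in $L^2$
along a subsequence. Moreover
$$
\omega\,pA_0^0p\,u_k=pA_0^0\LL u_k-\omega\,pA_0^0(I-p)u_k ,
$$
and $pA_0^0p$ is invertible on the range of $p$. Since $\omega\ne0$, $u_k$
converges along the subsequence. This proves the first assertion.

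In the smooth case let $\LL u=F\in H^s$, and let $\dive$ and $\curl$ be formed
with $\partial_y+i\theta$. Then
$\omega\dive(A_0^0u)=\dive(A_0^0F)\in H^{s-1}$, while $\curl u$ is as regular
as the pair $(u,F)$. Elliptic regularity for the div--curl system and
induction give $\|u\|_{H^s}\le C(\|F\|_{H^s}+\|u\|)$.
\end{proof}

\begin{proposition}\label{prop:constant}
For constant multiplicity, $H_1(\xi)=(\V.\xi)I$ and
$H_2(\xi)=-\frac12\partial^2_\theta\omega(\xi,\xi)I$.
\end{proposition}

\begin{proof}
Near $0$ the only eigenvalue of the analytic family $\LL+s\bA(\xi)$ is
$\nu(s)=\omega(\theta)-\omega(\theta+s\xi)$. Any $\psi\in\KK$ continues to an
analytic eigenvector $\psi(s)$. One derivative of the eigenvalue equation at
$s=0$ gives $H_1\psi=\nu'\psi$ and $(I-\Pi)\psi'=-\QQ\bA(\xi)\psi$. Two
derivatives give $2\Pi(\bA(\xi)-\nu')\psi'=\nu''\psi$, that is
$2H_2\psi=\nu''\psi$.
\end{proof}

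\section{Wave packets for $t=O(1/h)$}

Since the envelopes are only $L^2$ in $y$, the substitution $y=x/h$ needs an
estimate. For $h\le1$,
\begin{equation}\label{eq:trace}
\|W(x,x/h)\|_{L^2(\R^3)}\le C\|W\|_{H^2(\R^3;\fH)} .
\end{equation}
Indeed, on a period cell $Y_h$ of side $2\pi h$, Sobolev's inequality in $x$
gives
$$
\int_{Y_h}|W(x,x/h)|^2dx\le h^3\int_{\T^3}\sup_{x\in Y_h}|W(x,y)|^2dy
\le C\sum_{|\alpha|\le2}\int_{\T^3}\int_{Y_h}|(h\partial_x)^\alpha W|^2dx\,dy ,
$$
and one sums over the cells. By density, the chain rule for $\mathbf A(D)$
applied to $W(x,x/h)$ is valid when $W$ is $H^3$ in $x$ with values in the
domain of $\LL$.

Let $|a|_s=\sum_{|\alpha|+|\alpha'|\le s}\|(hx)^\alpha\partial_x^{\alpha'}a\|$.
The commutator of $\MM^h$ with any of these monomials, applied to $a$, has
norm at most $Ch|a|_s$. Since $H_1$ and $H_2$ are selfadjoint, the energy
method gives
\begin{equation}\label{eq:envest}
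\sup_{t\le T/h}|a(t)|_s\le C\Big(|a(0)|_s+\int_0^{T/h}|\MM^ha|_s\,dt\Big).
\end{equation}
The same estimate holds with $H^s$ norms.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By \eqref{eq:envest} and \eqref{eq:envelope}, $a=a^h$ and all its time
derivatives are bounded in each norm $|\cdot|_s$ for $t\le T/h$. Direct
computation gives $P^h\caB^hW=\caB^h(A_0^0Z)$ with
$$
Z=\big(ih^{-1}\LL+\partial_t+i\bA(D)+hN\big)W
+h^2(A_0^0)^{-1}\partial_t(A_0^1W).
$$
Take $W=a+hw_1+h^2w_2$, where
$$
w_1=-\QQ\bA(D)a,\qquad
z=\big(N-\gamma-iH_2(D)\big)a+\big(\partial_t+i\bA(D)\big)w_1,\qquad
w_2=i\QQ z .
$$
Use \eqref{eq:envelope} to replace $\partial_ta$ in $Z$. The term in $h^{-1}$
is $i\LL a=0$. The term in $h^0$ is $i\LL w_1+i(I-\Pi)\bA(D)a=0$. The term in
$h$ is $i\LL w_2+z=\Pi z$, which vanishes by the definitions of $\gamma$ and
$H_2$. There remains
$$
Z=h^2\Big(\big(\partial_t+i\bA(D)\big)w_2+N(w_1+hw_2)
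+(A_0^0)^{-1}\partial_t(A_0^1W)\Big).
$$
By \eqref{eq:trace}, and Proposition \ref{prop:fredholm} if $m\ge1$,
$$
\|\langle hx\rangle^nP^h\caB^hW\|_{m,h}\le Ch^2,\qquad
\|\langle hx\rangle^n\caB^h(W-a)\|_{m,h}\le Ch .
$$
Apply Proposition \ref{prop:stability} to $u^h-\caB^hW$.
\end{proof}

\section{Ray averages on a wave front}

This section proves Theorem \ref{thm:main}.i. It uses only that $H_1$ is a
linear selfadjoint symbol on $\R^3$ and that $\gamma$ is bounded with its
derivatives. For large $t$ the wave $U(t)f$ lies near a front, on which
$\gamma$ acts ray by ray. The product $\gamma U(t)f$ also contains waves in
other directions, and they must be shown to cancel in norm. Those that leave
the front are treated in \S\ref{sec:escape}, and those that graze it in
\S\ref{sec:graze}.

\subsection{Velocity charts.}

Split the coordinates as $x=(x',x'')\in\R^r\times\R^{3-r}$, and similarly
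$\xi$. For a ball $\Sigma\subset\R^r$ and an analytic map $\phi$ from a
neighborhood of $\overline\Sigma$ to $\R^{3-r}$, put
$$
V(\sigma)=(\sigma,\phi(\sigma)),\qquad
\Xi(\sigma,\zeta)=\big(-\nabla_\sigma(\zeta.\phi(\sigma)),\ \zeta\big),
\qquad\zeta\in\R^{3-r}.
$$
The linear map $\Xi(\sigma,\cdot)$ parametrizes the normal space to
$V(\Sigma)$, so $\Xi.dV=0$. When $r=0$, $\Sigma$ is a point of mass one. We
write $\phi^{(k)}$ for the $k$th differential.

\begin{lemma}\label{lem:chart}
Fix $j$. For almost every $\xi^0\in\Omega$ there are $r\le2$, orthonormal
coordinates, $\Sigma$, $\phi$ and an open set $Z\subset\R^{3-r}$ with the
following properties. The ball $\Sigma$ can be taken as small as one likes.

{\bf a.} The map $\Xi$ is a diffeomorphism of $\Sigma\times Z$ onto a
neighborhood of $\xi^0$ in $\Omega$. There $\V_j\circ\Xi=V$ and
$\lambda_j\circ\Xi=V.\Xi$.

{\bf b.} In this neighborhood $\lambda_j$ is not affine on any segment with
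direction $(\eta,0)\ne0$.

{\bf c.} If $r\ge1$, one of two cases occurs. In the {\bf convex case} a
component of $\phi$ has definite Hessian on $\overline\Sigma$. In the
{\bf saddle case} $r=2$, $\det\phi^{(2)}<0$, and on $\overline\Sigma$
\begin{equation}\label{eq:noflec}
|\phi^{(2)}[v,v]|+|\phi^{(3)}[v,v,v]|\ge c|v|^3\qquad\text{for }|v|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\lambda=\lambda_j$ annihilates $\xi$, by homogeneity. By
analyticity it has constant rank $r\le2$ near almost every point. Choose
coordinates in which its kernel at $\xi^0$ is $\{\xi'=0\}$. Then
$(\sigma,\zeta)=(\partial_{\xi'}\lambda,\xi'')$ are local coordinates. Since
$\nabla\lambda$ has rank $r$, $\partial_{\xi''}\lambda$ is a function $\phi$
of $\sigma$ alone. Euler's identities $\lambda=\xi.\nabla\lambda$ and
$\xi.d\nabla\lambda=0$ give {\bf a}.

Let $\ell=\lambda(\cdot,\zeta)$, so that
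$\ell^{(2)}=-(\zeta.\phi^{(2)})^{-1}$. If $r=0$ or if this matrix is definite,
{\bf b} and {\bf c} follow. Otherwise $r=2$ and $\zeta\ne0$ is a scalar.
Differentiating $\xi'=-\zeta\nabla\phi(\sigma)$ along a line of direction
$\eta$ gives, with $v=\ell^{(2)}\eta$,
$$
\ell^{(2)}[\eta,\eta]=-\zeta\phi^{(2)}[v,v],\qquad
\ell^{(3)}[\eta,\eta,\eta]=\zeta\phi^{(3)}[v,v,v].
$$
It thus suffices to show that $\ell^{(3)}[\eta,\eta,\eta]\ne0$ almost
everywhere, for each of the two analytic unit null fields $\eta$ of
$\ell^{(2)}$.

If not, this analytic function vanishes on an open set. Along an integral
curve of $\eta$, the derivative of $\ell^{(2)}[\eta,\eta]=0$ then gives
$\ell^{(2)}[\eta,\dot\eta]=0$. In the plane this forces
$\dot\eta\parallel\eta$. So the integral curves are straight and $\ell$ is
affine on them. (This is the classical flecnode criterion for ruled surfaces.)
By homogeneity the graph of $\lambda$ in $\R_\tau\times\R^3_\xi$ has a regular
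parametrization
$$
(u,s_0,s_1)\mapsto s_0X_0(u)+s_1X_1(u)\qquad\text{near }(0,1,0),
$$
where $X_1$ has spatial part $(\eta,0)$. The polynomial $\det(\tau-H_1(\xi))$
then vanishes at $s_0X_0(u)+s_1X_1(u)$ for {\it all} real $s_0,s_1$.

Eigenvalues of selfadjoint matrices are Lipschitz. Hence the tangent
$(\dot\tau,\dot\xi)$ to any curve in the zero set of this polynomial satisfies
$|\dot\tau|\le C|\dot\xi|$. Every vector in the span $S$ of
$X_0,X_1,X_0',X_1'$ at $u=0$ is such a tangent: take $s_0,s_1$ affine in $u$.
Therefore $(1,0)\notin S$ and $\dim S\le3$. It follows that $S$ is the tangent
space to the graph at all the points $X_0(0)+s_1X_1(0)$ with $s_1$ small. So
$\nabla\lambda$ is constant along this segment and $\ell^{(2)}\eta=0$, a
contradiction.
\end{proof}

\subsection{Radiation profiles.}

The description that follows is a form of the radiation fields of Friedlander
\cite{fried} and the asymptotic wave functions of Wilcox \cite{wilcox}. Fix a
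chart, and let $\caX=L^2(\Sigma_\sigma\times\R_z^{3-r};\KK)$. On $\caX$ a hat
denotes the Fourier transform $z\to\zeta$. Extending by zero outside $\Sigma$,
define isometries $J_t:\caX\to L^2(\R^3;\KK)$ by
$$
J_tF(x)=t^{-r/2}F\big(x'/t,\ x''-t\phi(x'/t)\big).
$$

Let $\sP(\sigma,\zeta)$ be the orthogonal projection on the kernel of
$H_1(\Xi)-V.\Xi$. We also write $\sP$ for the corresponding Fourier multiplier
on $\caX$. The determinant of $H_1(\Xi)-V.\Xi$ is a polynomial in $\zeta$ that
vanishes on $Z$, so it vanishes identically. Let $\mathcal G$ be the set where
this matrix has maximal rank and $\det(\zeta.\phi^{(2)})\ne0$. It is open, has
full measure in $\Sigma\times\R^{3-r}$, and contains $\Sigma\times Z$.

Each point of $\mathcal G$ has a neighborhood $O\subset\mathcal G$ on which
$\Xi$ is a diffeomorphism. On $\Xi(O)$ the formulas $\lambda\circ\Xi=V.\Xi$
and $\pi\circ\Xi=\sP$ define an analytic eigenvalue of $H_1$ and its
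projection. Since $\Xi.dV=0$, one has $\nabla\lambda\circ\Xi=V$. For
$b\in C_0^\infty(\Xi(O))$, stationary phase gives
\begin{multline}\label{eq:stat}
(2\pi)^{-r/2}\int e^{it(\sigma.\xi'-\lambda(\xi',\zeta))}b(\xi',\zeta)\,d\xi'\\
=t^{-r/2}\Big(e^{-it\zeta.\phi(\sigma)}\big(\varkappa\,b\circ\Xi+t^{-1}b_1\big)
+O\big(t^{-2}\langle\sigma\rangle^{-2}\big)\Big),
\end{multline}
uniformly in $\sigma\in\R^r$ and $\zeta$. Here $b_1\in C_0^\infty(O)$, the
main terms are zero outside $O$, and
$\varkappa=|\det\zeta.\phi^{(2)}|^{1/2}e^{i\pi\,{\rm sgn}(\zeta.\phi^{(2)})/4}$.

Call $e\in\caX$ {\bf elementary} if $\hat e\in C_0^\infty(O)$ for such an $O$
and either $\sP e=e$ or $\sP e=0$. Elementary profiles span a dense subspace
of $\caX$. If $\sP e=e$, define $\caW e$, with spectrum in $\Xi(O)$, by
\begin{equation}\label{eq:W}
\widehat{\caW e}\circ\Xi=\hat e/\varkappa .
\end{equation}
The Fourier transform of $J_te$ in $x''$ is
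$t^{-r/2}e^{-it\zeta.\phi(x'/t)}\hat e(x'/t,\zeta)$. So \eqref{eq:stat} shows
that $\|U(t)\caW e-J_te\|=O(1/t)$. By density
\begin{equation}\label{eq:wave}
\caW F:=\lim_{t\to\infty}U(-t)J_t\sP F
\end{equation}
exists for all $F\in\caX$, and $\caW$ is isometric on $\sP\caX$. By
\eqref{eq:W} and Lemma \ref{lem:chart}, the functions $\caW e$, over all
charts and all elementary $e$, span a dense subspace of $L^2(\R^3;\KK)$.

For a family $g_t\in L^2(\R^3;\KK)$ write
$$
\caM_T[g_t]:=\frac1T\int_0^TU(-t)g_t\,dt .
$$

\subsection{Waves that leave the front.}\label{sec:escape}

\begin{lemma}\label{lem:escape}
Let $e$ be elementary. Let $c_t(\sigma)$ be a smooth scalar function with
$|c_t|\le C$ and $|\nabla_\sigma c_t|\le C\langle t\rangle$. Suppose that
$q\in I+C_0^\infty(\R^3;{\rm Hom}\,\KK)$ satisfies
$\sP\,(q\circ\Xi)\,\hat e=0$. Then $\caM_T[q(D)J_t(c_te)]\to0$ in $L^2$.
\end{lemma}

\begin{proof}
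{\bf I. A flat front.} This step is a uniform version of Wiener's theorem, as
in the RAGE theorem of scattering theory. For $\sigma\in\Sigma$ and
$\eta\in\R^r$ put $\xi=\Xi(\sigma,\zeta)+(\eta,0)$. Define a positive measure
$\mu=\mu_{\sigma,\eta}$ on $\R$ by
$$
k(\tau):=\int e^{i\tau\nu}d\mu(\nu)
=\int\big\langle e^{i\tau(H_1(\xi)-V(\sigma).\xi)}q(\xi)\hat e(\sigma,\zeta),\
q(\xi)\hat e(\sigma,\zeta)\big\rangle\,d\zeta .
$$

We claim that $\mu$ has no atom. If $\nu$ is an atom, then
$\det(H_1(\xi)-V.\xi-\nu)$ vanishes for a set of $\zeta$ of positive measure,
hence for all $\zeta$. If $\eta=0$, taking $\zeta=0$ gives $\nu=0$. But then
$\mu(\{0\})=\int|\sP(q\circ\Xi)\hat e|^2d\zeta=0$. If $\eta\ne0$, homogeneity
shows that $V.\xi+s\nu$ is an eigenvalue of $H_1(\xi)$ at
$\xi=\Xi(\sigma,\zeta)+s(\eta,0)$, for all $s$ and $\zeta$. For $\zeta\in Z$
and small $s$ this eigenvalue is $\lambda_j$, contradicting Lemma
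\ref{lem:chart}.b. The claim is proved.

Define $\varepsilon_L(\sigma,\eta)\ge0$ by
$$
\varepsilon_L^2=\frac1{L^2}\int_0^L\!\!\int_0^L|k(\tau-\tau')|^2d\tau\,d\tau'
=\iint\Big(\frac{\sin(L(\nu-\nu')/2)}{L(\nu-\nu')/2}\Big)^2d\mu(\nu)\,d\mu(\nu').
$$
From now on $L\to\infty$ through powers of $2$. The functions $\varepsilon_L$
are continuous and uniformly bounded. They decrease to $0$, because
$|\sin2s|\le2|\sin s|$ and $\mu$ has no atom. By Dini's theorem the
convergence is locally uniform. Hence
$\varepsilon_L\le\delta_L\langle\eta\rangle^2$ with $\delta_L\to0$.

Consider sources
\begin{equation}\label{eq:flat}
G_\tau(x+\tau V(\sigma))=b_\tau(x')\,e\big(\sigma,\ x''-\phi^{(1)}(\sigma)x'\big),
\qquad0\le\tau\le L,
\end{equation}
with scalar $b_\tau$. Their Fourier transform is
$e^{-i\tau V.\xi}\,\hat b_\tau(\eta)\hat e(\sigma,\zeta)$. By Plancherel and
Cauchy--Schwarz,
\begin{equation}\label{eq:flatest}
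\begin{aligned}
\|\caM_L[q(D)G_\tau]\|^2
&=\int\frac1{L^2}\int_0^L\!\!\int_0^Lk(\tau-\tau')\,\hat b_\tau(\eta)
\overline{\hat b_{\tau'}(\eta)}\,d\tau\,d\tau'\,d\eta\\
&\le\delta_L\sup_\tau\|b_\tau\|^2_{H^1}.
\end{aligned}
\end{equation}

{\bf II. Cutting the front.} Let $g_t=J_t(c_te)$. Dividing $[0,T]$ into
intervals of length $L$, it suffices to prove
\begin{equation}\label{eq:window}
\lim_{L\to\infty}\ \limsup_{s\to\infty}\|\caM_L[q(D)g_{s+\tau}]\|=0 ,
\end{equation}
the average being in $\tau$. For $r=0$ this is \eqref{eq:flatest}. For
$r\ge1$ choose $\psi\in C_0^\infty(\R^r)$ with
$\sum_{n\in\mathbb Z^r}\psi(\cdot-n)=1$, and put
$g^n_\tau=\psi(x'/L-n)g_{s+\tau}$. Fix $L$ and take $s$ large. There are
$O((s/L)^r)$ nonzero pieces, and each satisfies
$\|g_\tau^n\|^2\le C(L/s)^r$.

Let $t=s+\tau$ and $\sigma_n=Ln/s$. On the support of $g^n_\tau$ one has
$|x'-t\sigma_n|\le CL$. Therefore $x'/t=\sigma_n+O(L/s)$ and
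$$
t\phi(x'/t)=t\phi(\sigma_n)+\phi^{(1)}(\sigma_n)(x'-t\sigma_n)+O(L^2/s).
$$
So, up to an error of norm $C(L^2/s)(L/s)^{r/2}$, $g^n_\tau$ is the translate
by $sV(\sigma_n)$ of a source \eqref{eq:flat} with $\sigma=\sigma_n$ and
$$
b_\tau(x'-t\sigma_n)=t^{-r/2}\psi(x'/L-n)\,c_t(x'/t).
$$
The bounds on $c_t$ give $\|b_\tau\|_{H^1}^2\le C(L/s)^r$.

Let $q_L(D)$ be obtained by cutting the convolution kernel of $q(D)$ to
$|x|\le L$. Then $\delta_L'=\|q(D)-q_L(D)\|^2\to0$. By finite speed of
propagation, $\caM_L[q_L(D)g^n_\tau]$ is supported in $|x'-Ln|\le CL$. These
sets have overlap bounded independently of $L$. Summing \eqref{eq:flatest}
over $n$ gives
$$
\|\caM_L[q(D)g_{s+\tau}]\|^2\le C(\delta_L+\delta_L'+L^4/s^2),
$$
which proves \eqref{eq:window}.
\end{proof}

\subsection{Waves that graze the front.}\label{sec:graze}

We use H\"ormander's theorem \cite{hor}, \cite[Chapter IX, \S1]{stein} in the
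following form. Let $b(y,y')$ on $\R^d\times\R^d$ be supported in
$|y-y'|\le C$. Suppose that $b$, and the derivatives of the real phase $\Psi$,
are bounded in every $C^k$ on a neighborhood of fixed width of $\supp b$.
Suppose also that $|\det\Psi_{yy'}|\ge c$ on $\supp b$. Then for $\Lambda\ge1$
\begin{equation}\label{eq:hor}
\text{the kernel } e^{i\Lambda\Psi}b\text{ has $L^2$ operator norm at most }
C'\Lambda^{-d/2},
\end{equation}
where $C'$ depends only on these bounds. (A partition into small cubes reduces
this to the usual compactly supported statement.) We also need a consequence,
which is the rotational curvature estimate of Phong and Stein
\cite[Chapter XI, \S3]{stein}. Put
$$
\MA\Psi=\det\begin{pmatrix}\Psi&\Psi_{y'}\\ \Psi_y&\Psi_{yy'}\end{pmatrix}.
$$

\begin{lemma}\label{lem:radon}
Let $d=2$, and let $b(y,y',\zeta)$ be supported in $|y-y'|\le C$,
$1/C\le|\zeta|\le C$. Suppose that $b$ and $\Psi$ are bounded in every $C^k$
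as above, and that $|\Psi|+|\MA\Psi|\ge c$ on $\supp b$. Then the operator $K$
with kernel $\Lambda\int e^{i\Lambda\zeta\Psi}b\,d\zeta$ has norm at most
$C'\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Where $|\Psi|\ge c/4$ the kernel is $O(\Lambda^{-1})$, by integration by parts
in $\zeta$. After a cutoff we may therefore assume $|\MA\Psi|\ge c/2$. Take
$0\ne\psi\in C_0^\infty(]1,2[)$ and substitute $\zeta=ss'$ to find
$$
\psi(s)Ku(y)=\Lambda\iint e^{i\Lambda ss'\Psi(y,y')}\,s\,\psi(s)\,
b(y,y',ss')\,u(y')\,ds'dy' .
$$
Here $s'$ stays in a compact set that does not contain $0$. The mixed Hessian
of $ss'\Psi$ in $(s,y)$ and $(s',y')$ has determinant $(ss')^2\MA\Psi$. Apply
\eqref{eq:hor} with $d=3$.
\end{proof}

\begin{lemma}\label{lem:graze}
Let $\Sigma$ be small enough, depending only on $\phi$. Let $e=\sP e$ be
elementary, associated with $O$, and let $\chi\in C_0^\infty(\Xi(O))$ be real.
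Let $d_t$ be a bounded measurable family of scalar functions in $L^2(\Sigma)$
such that $\frac1T\int_0^Td_t\,dt\to0$ in $L^2(\Sigma)$. Then
$$
I_T:=\caM_T[(\chi\pi)(D)J_t(d_te)]\to0\qquad\text{in }L^2 .
$$
\end{lemma}

\begin{proof}
For $r=0$ the integrand is $d_t\,\chi(D)e$ and the assertion is immediate. Let
$r\ge1$.

{\bf I. Reduction to an operator estimate.} One has
$$
\|I_T\|^2=2\,{\rm Re}\iint_{0<b<a<1}\langle K(a,b)d_{Tb},d_{Ta}\rangle\,da\,db ,
$$
where the uniformly bounded operators $K=K_T$ on $L^2(\Sigma)$ are defined by
$$
\langle K(a,b)u,v\rangle=
\big\langle(\chi^2\pi e^{-iT(a-b)\lambda})(D)J_{Tb}(ue),\ J_{Ta}(ve)\big\rangle .
$$
It suffices to treat the integral over
$\Delta=\{b\ge\rho,\ b+\rho\le a\le1\}$ for fixed $\rho>0$. Constants may
depend on $\rho$. We shall prove that for each $\varepsilon>0$ and all large
$T$ one can write on $\Delta$
\begin{equation}\label{eq:split}
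K=K'+K'',\qquad\|K'\|+\|\partial_aK'\|\le C_\varepsilon,\qquad
\|K''\|\le\varepsilon .
\end{equation}
This implies the lemma. Indeed $\int_0^ad_{Ta'}\,da'\to0$ in $L^2(\Sigma)$
uniformly in $a\le1$, so integration by parts in $a$ shows that the
contribution of $K'$ tends to $0$.

Take the Fourier transform in $x''$ and apply \eqref{eq:stat} at time
$T(a-b)$. Up to an error $O(1/T)$ on $\Sigma\times\Sigma$, which goes into
$K''$, the kernel of $K$ is
\begin{equation}\label{eq:kernel}
T^{r/2}\int e^{iT\zeta.\Phi}\,B\,d\zeta,\qquad
\Phi=a\phi(\sigma)-b\phi(\sigma')-(a-b)\phi(\sigma_*),\quad
\sigma_*=\frac{a\sigma-b\sigma'}{a-b}.
\end{equation}
The amplitude $B(a,b,\sigma,\sigma',\zeta)$ is bounded in every $C^k$,
uniformly in $T$. On its support $\sigma,\sigma',\sigma_*$ stay in a compact
subset of $\Sigma$, and $\zeta$ in a compact subset of
$\R^{3-r}\setminus\{0\}$. With $\delta=\sigma-\sigma'$, Taylor's formula gives
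\begin{equation}\label{eq:taylor}
\Phi=-\frac{ab}{2(a-b)}\,\phi^{(2)}(\sigma')[\delta,\delta]+O(|\delta|^3).
\end{equation}
Consequently
\begin{equation}\label{eq:da}
\partial_a\Phi=\kappa(a,b)\,\Phi+\Phi_1,
\end{equation}
where $\kappa$ is smooth, and $\Phi_1$ is smooth and vanishes to third order
at $\delta=0$.

{\bf II. The convex case.} The point $\sigma$ is a convex combination of
$\sigma'$ and $\sigma_*$, so $|\Phi|\ge c|\delta|^2$. Also
$|\partial_a\Phi|\le C|\delta|^2$. Integration by parts in $\zeta$ bounds the
kernel \eqref{eq:kernel} and its $a$ derivative by
$CT^{r/2}(1+T|\delta|^2)^{-2}$. Schur's test gives \eqref{eq:split}.

{\bf III. The saddle case: geometry of the phase.} Here $r=2$ and
$$
\Phi_\sigma=a\big(\nabla\phi(\sigma)-\nabla\phi(\sigma_*)\big),\quad
\Phi_{\sigma'}=-b\big(\nabla\phi(\sigma')-\nabla\phi(\sigma_*)\big),\quad
\Phi_{\sigma\sigma'}=\frac{ab}{a-b}\,\phi^{(2)}(\sigma_*).
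$$
Thus $|\det\Phi_{\sigma\sigma'}|\ge c$, and
$\MA\Phi=(\Phi+Y)\det\Phi_{\sigma\sigma'}$ with
$Y=-\Phi_{\sigma'}.\Phi_{\sigma\sigma'}^{-1}\Phi_\sigma$. Put $p=b/a$ and
$v=\sigma'-\sigma_*$, so that $\sigma=\sigma_*+pv$ and $\delta=(p-1)v$. With
$\phi_k=\phi^{(k)}(\sigma_*)[v,\dots,v]$, expansion at $\sigma_*$ gives
$$
\begin{aligned}
\Phi&=-ap(1-p)\Big(\frac12\phi_2+\frac{1+p}6\phi_3+O(|v|^4)\Big),\\
Y&=ap(1-p)\Big(\phi_2+\frac{1+p}2\phi_3+O(|v|^4)\Big).
\end{aligned}
$$
The remainders are uniform in $0<p<1$. The two linear forms in
$(\phi_2,\phi_3)$ have determinant $(1+p)/12$. By \eqref{eq:noflec}, if
$\Sigma$ is small enough, independently of $a$ and $b$, then
$|\Phi|+|Y|\ge c\,ap(1-p)|v|^3$. Hence on $\Delta$
\begin{equation}\label{eq:MA}
|\Phi|+|\MA\Phi|\ge c|\delta|^3 .
\end{equation}

Since $\Sigma$ is small, there are coordinates on it whose coordinate lines
are the null curves of $\phi^{(2)}$. We use them from now on, and still write
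$\sigma,\sigma'$ and $\delta=\sigma-\sigma'$. The change multiplies $B$,
$\det\Phi_{\sigma\sigma'}$ and $\MA\Phi$ by smooth nonvanishing factors, so
\eqref{eq:da} and \eqref{eq:MA} persist. Near the diagonal \eqref{eq:taylor}
becomes
\begin{equation}\label{eq:null}
\Phi=n(a,b,\sigma')\,\delta_1\delta_2
+\sum_{|\alpha|=3}n_\alpha(a,b,\sigma,\sigma')\,\delta^\alpha,
\qquad|n|\ge c,
\end{equation}
with smooth coefficients.

{\bf IV. The saddle case near the diagonal.} Let $\psi\in C_0^\infty(\R^2)$
equal $1$ near $0$, and let $R$ be large. Define $K'$ by inserting
$\psi(T^{1/3}\delta/R)$ in \eqref{eq:kernel}. In $\partial_aK'$ use
\eqref{eq:da}, and remove the factor $T\Phi$ by integrating by parts in
$\zeta$. The result has the form of $K'$, with $B$ replaced by
$$
\partial_aB-\kappa\,\partial_\zeta(\zeta B)+i\zeta\,T\Phi_1B .
$$
Set $y=T^{1/3}\sigma$ and $y'=T^{1/3}\sigma'$. For $|y-y'|\le CR$, the
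functions $T\Phi_1$ and $\Psi=T^{2/3}\Phi$ are bounded in every $C^k$ in these
variables, and $|\det\Psi_{yy'}|\ge c$. Thus $K'$ and $\partial_aK'$ are
unitarily equivalent to operators with kernels
$T^{1/3}\int e^{iT^{1/3}\zeta\Psi}B'\,d\zeta$, with $B'$ bounded in every
$C^k$. Estimate \eqref{eq:hor} for each $\zeta$ gives
$\|K'\|+\|\partial_aK'\|\le C_R$.

{\bf V. The saddle case away from the diagonal.} Cut the rest of
\eqref{eq:kernel} smoothly into pieces with $|\delta|\asymp\varrho$, where
$\varrho=2^lRT^{-1/3}\le C$ and $l\ge0$. We claim that each piece has norm at
most $C(T\varrho^3)^{-1/2}$, with $C$ independent of $R$. The sum is then at
most $CR^{-3/2}$, and \eqref{eq:split} follows.

For $\varrho$ above any fixed $\varrho_1>0$ the claim follows from
\eqref{eq:MA} and Lemma \ref{lem:radon} with $\Lambda=T$. For
$\varrho<\varrho_1$, use cutoffs in $\delta_1/\varrho^2$ and
$\delta_2/\varrho^2$ to split the piece in three. Two parts lie in the strips
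$|\delta_i|\le2C_1\varrho^2$, $i=1,2$. The third lies where
$\min_i|\delta_i|\ge C_1\varrho^2$. We take $C_1$ large, and then $\varrho_1$
so small that the strips are disjoint on $|\delta|\asymp\varrho$.

On the third part \eqref{eq:null} gives $|\Phi|\ge c\varrho\min_i|\delta_i|$.
The kernel is therefore at most $CT(T\varrho\min_i|\delta_i|)^{-2}$. Its
integral in $\sigma$ or in $\sigma'$ is $O((T\varrho^3)^{-1})$, and Schur's
test applies.

On the strip $|\delta_2|\le2C_1\varrho^2$ set
$\sigma=(\varrho y_1,\varrho^2y_2)$, and likewise for $\sigma'$. Put
$\Psi=\varrho^{-3}\Phi$ and $\Lambda=T\varrho^3$. The operator is unitarily
equivalent to one with kernel $\Lambda\int e^{i\Lambda\zeta\Psi}B'\,d\zeta$,
supported in $|y-y'|\le C$. The amplitude is bounded in every $C^k$, and so is
$\Psi$ by \eqref{eq:null}. Finally $\MA\Psi=\varrho^{-3}\MA\Phi$, so
\eqref{eq:MA} gives $|\Psi|+|\MA\Psi|\ge c$. Lemma \ref{lem:radon} yields the
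bound $C\Lambda^{-1/2}$. The other strip is symmetric.
\end{proof}

\subsection{The averaged operator.}

We use only charts that are small enough for Lemma \ref{lem:graze}. By Lemma
\ref{lem:chart}.a and Fubini's theorem, Hypothesis \ref{hyp:ray} implies that
$$
\gamma^\sharp(\sigma,z):=\widetilde\gamma\big((0,z),V(\sigma)\big)
$$
is defined for almost every $\sigma$ and all $z$.

\begin{theorem}\label{thm:ergodic}
Under Hypothesis \ref{hyp:ray} the strong limit \eqref{eq:Gamma} exists. In
every chart,
\begin{equation}\label{eq:formula}
\widetilde\Gamma\,\caW F=\caW(\gamma^\sharp F)\qquad\text{for }F\in\sP\caX .
\end{equation}
\end{theorem}

\begin{proof}
Let $c_t$ be as in Lemma \ref{lem:escape}, and suppose that its time averages
converge almost everywhere to $\tilde c(\sigma)$. We first show that
\begin{equation}\label{eq:scalar}
\caM_T[J_t(c_te)]\to\caW(\tilde c\,e)\qquad\text{for every }e\in\caX .
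\end{equation}
Both sides are bounded linear functions of $e$, uniformly in $T$, so we may
take $e$ elementary. If $\sP e=0$, apply Lemma \ref{lem:escape} with $q=I$. If
$\sP e=e$, choose $\chi=1$ on $\Xi(\supp\hat e)$ and write
$$
J_t(c_te)=(I-\chi\pi)(D)J_t(c_te)+(\chi\pi)(D)J_t\big((c_t-\tilde c)e\big)
+(\chi\pi)(D)J_t(\tilde c\,e).
$$
The averages $\caM_T$ of the first two terms tend to $0$, by Lemmas
\ref{lem:escape} and \ref{lem:graze}. By \eqref{eq:wave} that of the third
tends to $(\chi\pi)(D)\caW(\tilde ce)$. This equals $\caW(\tilde ce)$, since
\eqref{eq:W} extends to $\tilde ce$ by continuity. This proves
\eqref{eq:scalar}.

The averages in \eqref{eq:Gamma} are uniformly bounded. It therefore suffices
to apply them to $\caW F$ with $F=\sP F$ elementary. In $L^2$,
$$
\gamma(t,\cdot)U(t)\caW F=J_t(\gamma_tF)+o(1),\qquad
\gamma_t(\sigma,z):=\gamma\big(t,(0,z)+tV(\sigma)\big).
$$
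Let $(e_k)$ be an orthonormal basis of $L^2(\R^{3-r};\KK)$, and expand
$\gamma_tF=\sum_kc^k_t(\sigma)e_k(z)$. The functions
$(\gamma_tF)(\sigma,\cdot)$ form a bounded subset of the Schwartz space, hence
a precompact subset of $L^2$. So the series converges in $\caX$ uniformly in
$t$. Each $c_t^k$ satisfies the bounds of Lemma \ref{lem:escape}. Its time
averages converge almost everywhere to the $k$th coefficient of
$\gamma^\sharp F$. Apply \eqref{eq:scalar} term by term to get
$\caM_T[J_t(\gamma_tF)]\to\caW(\gamma^\sharp F)$.
\end{proof}

\begin{example}
{\bf i.} If the ray averages do not depend on $x$, then \eqref{eq:W} and
\eqref{eq:formula} show that $\widetilde\Gamma$ is the Fourier multiplier
$\sum_j\pi_j(\xi)\,\widetilde\gamma(\V_j(\xi))\,\pi_j(\xi)$.

{\bf ii.} At an isotropic Weyl point, $\lambda_\pm=\pm|\xi|$ and the group
velocities fill the unit sphere. Let $\gamma=i\cos(|x|-t)I$ for large $|x|$.
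Then $\widetilde\gamma(x,V)=i\cos(V.x)I$, and $\widetilde\Gamma$ moves the
frequency $\xi$ to $\xi\pm\xi/|\xi|$. Thus $\widetilde\Gamma$ need not be a
Fourier multiplier.
\end{example}

\section{The Schr\"odinger limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The averages in \eqref{eq:Gamma} are uniformly bounded on each $H^s$, so their
limit is bounded on $H^s$. With Theorem \ref{thm:ergodic} this proves {\bf i}.
Since $\widetilde H_2(D)$ is a selfadjoint multiplier of order two,
\eqref{eq:schrod} has a unique solution $w\in C^\infty([0,\infty[;H^\infty)$.

For {\bf ii} we filter by the fast group, as in \cite{schochet}. Put
$$
\mathcal A^h(\caT)=U(-t)\big(iH_2(D)+\gamma(t,\cdot)\big)U(t)\Big|_{t=\caT/h},
\qquad\mathcal A=i\widetilde H_2(D)+\widetilde\Gamma .
$$
These operators are uniformly bounded from $H^{s+2}$ to $H^s$. For
$\xi\in\Omega$ the time average of $e^{itH_1(\xi)}H_2(\xi)e^{-itH_1(\xi)}$ is
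$\widetilde H_2(\xi)$. By dominated convergence and {\bf i}, for fixed
$\varphi\in H^\infty$,
$$
\int_0^\caT\big(\mathcal A^h(\caT')-\mathcal A\big)\varphi\,d\caT'\to0
$$
in $L^2$, uniformly on $[0,T]$. By interpolation the same holds in every
$H^s$. Approximating $w$ by step functions of $\caT$, we find that
$$
\rho^h(\caT):=\int_0^\caT(\mathcal A^h-\mathcal A)w\,d\caT'\to0
\qquad\text{in }C([0,T];H^s)\text{ for all }s .
$$
Now $(\partial_\caT+\mathcal A^h)(w-\rho^h)=-\mathcal A^h\rho^h$. Equivalently,
\begin{equation}\label{eq:corrected}
\MM^h\big[U(t)(w-\rho^h)(ht)\big]=-h\,U(t)(\mathcal A^h\rho^h)(ht).
\end{equation}
Since $\rho^h(0)=0$, the $H^s$ form of \eqref{eq:envest} gives
$$
\sup_{t\le T/h}\|a^h(t)-U(t)w(ht)\|_{H^s}
\le C\sup_{\caT\le T}\|\rho^h(\caT)\|_{H^{s+2}}\to0 .
$$
All time derivatives of $a^h$ and of $U(t)w(ht)$ are bounded in every $H^s$.
So each $(h\partial_t)^k$, $k\ge1$, of their difference is $O(h)$. Estimate
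\eqref{eq:trace} and Theorem \ref{thm:reduction} complete the proof.
\end{proof}

\begin{example}\label{ex:sharp}
Take $A_0^1=0$ and $M=g'(t)A_0^0$, where $g$ is real, $g(0)=0$, $g(t)=o(t)$,
and $g'$ is bounded with its derivatives. Then $\gamma=g'I$ and
$\widetilde\gamma=0$, so $v^h$ does not depend on $g$. The exact solution is
$$
u^h=e^{-hg(t)}u_0^h ,
$$
where $u_0^h$ is the solution for $g=0$. The energy of $u_0^h$ is conserved,
and it is bounded below as $h\to0$ if $f\ne0$. Hence at $t=T/h$
$$
\|u^h-v^h\|+\|u^h_0-v^h\|\ge c\,h\,|g(T/h)| .
$$
The right side can tend to zero arbitrarily slowly, so Theorem \ref{thm:main}
admits no rate. For $g=\langle t\rangle^\beta-1$ with $0<\beta<1$, and for
$g=\tanh t$ with $\beta=0$, it is of order $h^{1-\beta}$.

Now assume constant multiplicity and $\V\ne0$. Both $g=0$ and $g=\tanh t$
satisfy the ray average hypothesis of \cite{apr} with $\beta=0$. If
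$\|x(u^h-v^h)\|\le Ch$ held at $t=T/h$ in both cases, subtraction would give
$\|xu_0^h\|\le C$ and then $\|xv^h\|\le C$. This is false, since $v^h$ is
concentrated near $x=\V T/h$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
{\bf i.} By Proposition \ref{prop:constant}, $U(t)$ is translation by $\V t$
and
$i\widetilde H_2(D)=iH_2(D)=\frac i2\partial_\theta^2\omega(\partial_x,\partial_x)$.
The profile $w^h(\caT,x)=a^h(\caT/h,x+\V\caT/h)$ solves
$$
\big(\partial_\caT+iH_2(D)+\gamma^h\big)w^h=0,\qquad
\gamma^h(\caT,x)=\gamma(\caT/h,\,x+\V\caT/h).
$$
Under Hypothesis \ref{hyp:ray}, $\widetilde\Gamma$ is multiplication by
$\widetilde\gamma(x,\V)$, and $w^h\to w$ by the preceding proof.

Conversely, suppose that $w^h$ converges to some $w$ for every $f$. If
$\gamma^*$ is a weak star limit point of $\gamma^h$ in
$L^\infty(]0,1[\times\R^3)$, then
$(\partial_\caT+iH_2(D)+\gamma^*)w=0$. This equation is well posed in $L^2$ in
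both time directions. So, as $f$ runs over a countable subset of $\caS$ dense
in $L^2$, the values $w(\caT)$ are dense in $L^2$ for each $\caT$. Two limit
points satisfy $(\gamma^*-\gamma^{**})w=0$ for all these $w$, and are
therefore equal. Thus $\gamma^h$ converges weak star, and so does
$$
\int_0^1\gamma^h(\caT,x)\,d\caT=h\int_0^{1/h}\gamma(t,x+\V t)\,dt .
$$
These functions are equicontinuous in $x$, so they converge pointwise. This is
Hypothesis \ref{hyp:ray}.

{\bf ii.} The function $\widetilde\gamma(\cdot,\V)$ is bounded with its
derivatives. The commutator argument for \eqref{eq:envest}, with $h=1$ and
$H_1=0$, gives $w\in C^\infty([0,T];\caS)$. Integration by parts yields
$$
\rho^h(\caT)=h\,g(\caT/h,\cdot)\,w(\caT)
-h\int_0^\caT g(\caT'/h,\cdot)\,\partial_\caT w(\caT')\,d\caT' ,
$$
which is $O(h^{1-\beta})$ in every Schwartz seminorm. The translations $U(t)$,
$t\le T/h$, are uniformly bounded for the norms $|\cdot|_s$. So
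\eqref{eq:corrected} and \eqref{eq:envest} give
$|a^h(t)-U(t)w(ht)|_s\le Ch^{1-\beta}$. Time derivatives are treated as
before, and \eqref{eq:trace} with Theorem \ref{thm:reduction} gives the
estimate. Example \ref{ex:sharp} shows that the exponent is optimal.
\end{proof}

\end{document}
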